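\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bProj}{\mathbf{Proj}}

\begin{document}

\title[Threefolds fibred by K3 surfaces of degree two]{A short proof of the structure theorem for threefolds fibred by K3 surfaces of degree two}
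\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson showed that, under certain assumptions, the relative log canonical models of threefolds fibred by K3 surfaces of degree two are described by admissible $5$-tuples of data on the base curve. We give a short, self-contained proof. The algebra of a $5$-tuple is obtained from a tensor product by adjoining a square root, and the singularities are controlled by following a single $3$-form. The proof needs neither the minimal model programme, nor inversion of adjunction, nor any classification of singularities.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper gives a short proof of Thompson's structure theorem \cite{Th} for threefolds fibred by K3 surfaces of degree two.

A general K3 surface of degree two is a double plane, so in a family of such surfaces one would like to see a double cover of a $\PP^2$-bundle. Unigonal fibres, which cover a cone instead of a plane, prevent this. Catanese and Pignatelli \cite{CP} dealt with the same phenomenon for fibrations by genus two curves by encoding the relative canonical algebra in five pieces of data. Thompson carried their construction over to a polarised K3 fibration $(X,\pi,\calL)$ over a curve $S$. He attaches to it a $5$-tuple $(\calE_1,\tau,\xi,\calE_3^+,\beta)$ on $S$, and determines which $5$-tuples occur. His result \cite[Theorem 5.2]{Th} reads as follows; all terms are defined in Sections \ref{model}--\ref{reconstruct}.

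\begin{thm}\label{introthm}
Let $S$ be a nonsingular complex curve. Every threefold fibred by K3 surfaces of degree two over $S$ that satisfies Assumptions \ref{ass} has an admissible associated $5$-tuple, and this $5$-tuple determines its relative log canonical algebra.

In the other direction, let $\calR$ be the algebra of an admissible $5$-tuple and let $\pi\colon X=\bProj_S\calR\to S$ be the projection. Then $X$ carries a canonically defined sheaf $\calL$ for which $(X,\pi,\calL)$ is a threefold fibred by K3 surfaces of degree two satisfying Assumptions \ref{ass}. Its relative log canonical algebra is $\calR$, its relative log canonical model is $X$, and its associated $5$-tuple is the given one.
\end{thm}

The only earlier proof known to us is the one in \cite{Th}. Ours is shorter in three places.

First, the algebra $\calR$ is a quadratic extension of an algebra $\calA$, which \cite{Th} describes by two families of exact sequences. These are verified there by monomial calculations on each type of fibre. We observe that
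\[\calA=\Sym(\calE_1)\otimes_{\Sym(\Sym^2\calE_1)}\Sym(\calE_2).\]
The sequences then follow from right exactness of the tensor product, and the local equation of $\calA$ can be read off at once.

Second, the reconstruction of the relative log canonical algebra becomes one application of Nakayama's lemma, followed by completing a square. Finite generation comes out of this, so the log minimal model programme is not required. Nor are vanishing theorems or the theory of linear systems on K3 surfaces.

Third, in the converse one has to find a divisor $H$ with $(X,H)$ canonical. In \cite{Th} this uses the structure of canonical threefold singularities, an identification of the singularities of $H$ through double covers of rational double points, and inversion of adjunction. We write a generator of $\omega_X$ in two ways and add the two resulting bounds on its order of vanishing (Lemma \ref{baselemma}). This also treats unigonal fibres whose quadric has rank one, which the local normal form in \cite{Th} leaves out (Remark \ref{rankone}).

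The $5$-tuples, the decomposition of $\calR$ and the shape of the local equations are due to \cite{CP} and \cite{Th}. Lifting the structure of a fibre by Nakayama's lemma is the usual method for relative canonical algebras; see Reid \cite{Rpencils} and Murakami \cite{Mu}. Coughlan and Pignatelli \cite{CoP} use weighted symmetric algebras for a related problem. Lemma \ref{canlemma} adapts the standard argument that a canonical model has canonical singularities \cite{Rc3f}, and Lemma \ref{baselemma} is in the spirit of Reid's use of residues and monomials to estimate discrepancies \cite[Section 4]{Rypg}.

\medskip\noindent\emph{Notation.} Varieties are complex and irreducible, and points of $S$ are closed points. We write $\calL^{[n]}$ for the $n$th reflexive power of a divisorial sheaf and $\C(X)$ for the function field of $X$. For a resolution $\mu\colon W\to X$ we put $K_{W/X}=K_W-\mu^*K_X$. A normal $\Q$-Gorenstein variety has canonical singularities if $K_{W/X}\geq0$ for one, and hence every, resolution. A pair $(X,H)$ is canonical if every exceptional divisor over $X$ has non-negative discrepancy \cite[Definition 2.34]{KM}. Numbered references to \cite{Th} follow the arXiv version.

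\section{The Relative Log Canonical Model}\label{model}

Throughout, $S$ is a nonsingular complex curve. We recall the setting of \cite[Section 2]{Th}.

\begin{defn}
A triple $(X,\pi,\calL)$ is a \emph{threefold fibred by K3 surfaces of degree two} over $S$ if:
\begin{itemize}
\item $X$ is a normal $\Q$-Gorenstein variety of dimension three;
\item $\pi\colon X\to S$ is flat, projective and surjective, has connected fibres, and its general fibre $X_s$ is a K3 surface with at worst Du Val singularities;
\item $\calL$ is a divisorial sheaf, some positive reflexive power of which is invertible, and the sheaf $\calL_s$ that it induces on a general fibre is nef and big with $\calL_s.\calL_s=2$.
\end{itemize}
Its \emph{relative log canonical algebra} is
\[\calR(X,\pi,\calL)=\bigoplus_{n\geq0}\calE_n,\qquad \calE_n=\pi_*\big((\omega_X\otimes\calL)^{[n]}\big).\]
When this is finitely generated, $\bProj_S\calR(X,\pi,\calL)$ is the \emph{relative log canonical model}.
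\end{defn}

\begin{assumption}\label{ass}
We impose the following conditions on $(X,\pi,\calL)$.
\begin{enumerate}[(i)]
\item $\calL\cong\calO_X(H)\otimes\pi^*\calM$ for a prime divisor $H$, flat over $S$, and an invertible sheaf $\calM$ on $S$.
\item The pair $(X,H)$ is canonical.
\item For general $s$, the sheaf $\calL_s$ is invertible and globally generated.
\item For every $s\in S$, the graded algebra $\calR(X,\pi,\calL)\otimes k(s)$ has one of the forms
\begin{align*}
&\C[x_1,x_2,x_3,z]/(z^2-f_6(x_i)) &&\text{(hyperelliptic)},\\
&\C[x_1,x_2,x_3,y,z]/(g_2(x_i),\ z^2-g_6(x_i,y)) &&\text{(unigonal)},
\end{align*}
where $x_i$, $y$, $z$ have degrees $1$, $2$, $3$, and $g_6(0,0,0,1)\neq0$.
\end{enumerate}
\end{assumption}

In (iv), the sextic $f_6$ is arbitrary and $g_2$ is a nonzero quadric of any rank. (Riemann--Roch on a general fibre shows that $\calE_2$ has rank six, which rules out $g_2=0$.)

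\subsection{First Consequences of the Assumptions}\label{conseq}

The sheaves $\calE_n$ are coherent and torsion free, hence locally free. By (iv), $\calE_1$ has rank three and $\calE_2$ has rank six. For general $s$ we have $\calE_1\otimes k(s)=H^0(X_s,\calL_s)$, by generic base change and adjunction. By (iii) these sections define a morphism $X_s\to\PP^2$, which is surjective of degree two since $\calL_s.\calL_s=2$. So the rational map
\[\rho\colon X\dashrightarrow\PP_S(\calE_1)\]
is dominant of degree two. In particular, $\Sym(\calE_1)\to\calR(X,\pi,\calL)$ is injective. Moreover $H\cap X_s$ is the preimage of a line, so $\rho$ does not contract $H$.

Let $\iota$ be the covering involution of $\rho$, acting on $\C(X)$. If $x$ is a nonzero rational section of $\calE_1$, then every rational section of $\calE_n$ has the form $gx^n$ with $g\in\C(X)$. We extend $\iota$ to $\C(X)[x]$ by $\iota(x)=-x$. This does not depend on the choice of $x$, and it is the action used in \cite{Th}, for which $\calE_1$ is anti-invariant. We shall see in Proposition \ref{recon} that it preserves each $\calE_n$.

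\section{The Algebra of a $5$-tuple}\label{algebra}

In this section no threefold is given. We start from a rank three bundle $\calE_1$ on $S$, an effective divisor $\tau$, and an extension
\begin{equation}\label{ext}
0\longrightarrow\Sym^2\calE_1\stackrel{\sigma_2}{\longrightarrow}\calE_2\longrightarrow\calO_\tau\longrightarrow0
\end{equation}
with $\calE_2$ locally free. Giving $\calE_1$ degree one and $\calE_2$ degree two, define the graded algebra
\begin{equation}\label{Adef}
\calA=\Sym(\calE_1)\otimes_{\Sym(\Sym^2\calE_1)}\Sym(\calE_2).
\end{equation}
Thus $\calA$ is generated by $\calA_1=\calE_1$ and $\calA_2=\calE_2$, subject only to the rule that two sections of $\calE_1$ multiply by $\sigma_2$.

In \cite{Th} the algebra $\calA$ is defined by presentations. The next lemma serves only to show that the two definitions agree.

\begin{lemma}\label{agree}
The sequences
\begin{align*}
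\Sym^2({\textstyle\bigwedge^2}\calE_1)\otimes\Sym^{n-2}\calE_2\stackrel{i_n}{\longrightarrow}\Sym^n\calE_2\longrightarrow\calA_{2n}\longrightarrow0&\qquad(n\geq2),\\
\calE_1\otimes{\textstyle\bigwedge^2}\calE_1\otimes\calA_{2n-2}\stackrel{j_n}{\longrightarrow}\calE_1\otimes\calA_{2n}\longrightarrow\calA_{2n+1}\longrightarrow0&\qquad(n\geq1)
\end{align*}
are exact, where the maps to $\calA$ are given by multiplication and
\begin{align*}
i_n\big((u\wedge v)(u'\wedge v')\otimes r\big)&=\big(\sigma_2(uu')\sigma_2(vv')-\sigma_2(uv')\sigma_2(vu')\big)r,\\
j_n\big(l\otimes(u\wedge v)\otimes r\big)&=u\otimes\sigma_2(vl)r-v\otimes\sigma_2(ul)r.
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $\sigma_2$ is the identity, so that $\calA=\Sym(\calE_1)$. The sheaf $\Sym^n\calE_2$ is spanned by products $(u_1u_2)\cdots(u_{2n-1}u_{2n})$, and $i_n$ imposes the relations that exchange letters in different brackets. Similarly, $j_n$ imposes the relations that exchange the first letter of $u_0\otimes u_1\cdots u_{2n}$ with any other. Transpositions generate the symmetric group, so the cokernels are $\Sym^{2n}\calE_1$ and $\Sym^{2n+1}\calE_1$.

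Summing over $n$ gives presentations of the even and odd parts of $\Sym(\calE_1)$ as modules over $\Sym(\Sym^2\calE_1)$. Tensoring them with $\Sym(\calE_2)$ over this algebra gives the general case.
\end{proof}

The products agree too: both here and in \cite{Th}, the even part of $\calA$ is a quotient algebra of $\Sym(\calE_2)$, the odd part is a module over it generated by $\calE_1$, and sections of $\calE_1$ multiply by $\sigma_2$.

\begin{defn}\label{tuple}
A \emph{$5$-tuple} $(\calE_1,\tau,\xi,\calE_3^+,\beta)$ consists of $\calE_1$ and $\tau$ as above, the class $\xi\in\mathrm{Ext}^1(\calO_\tau,\Sym^2\calE_1)/\mathrm{Aut}(\calO_\tau)$ of an extension \eqref{ext} with $\calE_2$ locally free, a line bundle $\calE_3^+$, and a nonzero map $\beta\colon(\calE_3^+)^2\to\calA_6$, taken up to a constant. Its \emph{algebra} is
\[\calR=\calA\oplus(\calA[-3]\otimes\calE_3^+),\]
where sections of $\calE_3^+$ multiply by $\beta$. Rescaling $\beta$ gives an isomorphic algebra.
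\end{defn}

We now write down equations on a small affine neighbourhood $U$ of a point $s$. Let $h$ be an equation of $\tau$ and let $y\in\calE_2$ lift a generator of $\calO_\tau$. If $s\notin\mathrm{Supp}(\tau)$, take $h=1$ and $y=\sigma_2(x^2)$ for some $x\in\calE_1$ not vanishing at $s$. Then $hy=\sigma_2(q)$ for a quadratic form $q$, and
\[\calE_2=(\Sym^2\calE_1\oplus\calO_Uy)/(q-hy).\]
The form $q$ is nonzero at $s$: this holds by choice if $h=1$, and by local freeness of $\calE_2$ if $h(s)=0$. Quadratic forms over the discrete valuation ring $\calO_{S,s}$ can be diagonalised. So, after rescaling $y$ and shrinking $U$, we have $q=x_1^2+c_2x_2^2+c_3x_3^2$ in some basis $x_1,x_2,x_3$ of $\calE_1$, with $c_2,c_3\in\calO_U$. By \eqref{Adef},
\begin{equation}\label{local}
\calA|_U=\calO_U[x_1,x_2,x_3,y]/(x_1^2+c_2x_2^2+c_3x_3^2-hy),\quad
\calR|_U=\calA|_U[z]/(z^2-f),
\end{equation}
where $z$ generates $\calE_3^+$ and $f=\beta(z^2)$. In particular, $\calA|_U$ and $\calR|_U$ are free over $\calO_U[x_2,x_3,y]$, with bases $1,x_1$ and $1,x_1,z,x_1z$.

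Let $\calP\subset\bProj_S\calA$ be the common zero set of the $x_i$. It consists of the point $(0:0:0:1)$ in each fibre over $\mathrm{Supp}(\tau)$.

\begin{defn}\label{admiss}
A $5$-tuple is \emph{admissible} if
\begin{enumerate}[(i)]
\item the divisor of $\beta$ on $\bProj_S\calA$ is disjoint from $\calP$, that is, $f(0,0,0,1)\neq0$ at each zero of $h$; and
\item $\bProj_S\calR$ has at worst canonical singularities.
\end{enumerate}
\end{defn}

\begin{lemma}\label{geom}
Suppose that a $5$-tuple satisfies \ref{admiss}\textup{(i)}, and let $p\colon Y=\bProj_S\calR\to S$ be the projection. Then:
\begin{enumerate}[\upshape(a)]
\item $p$ is flat and projective, and $\calR\otimes k(s)$ is unigonal for $s\in\mathrm{Supp}(\tau)$ and hyperelliptic otherwise;
\item $\calO_Y(1)$ is invertible, $\calO_Y(n)=\calO_Y(1)^n$ and $p_*\calO_Y(n)=\calR_n$ for $n\geq0$;
\item $Y$ is Gorenstein and $\omega_Y\cong p^*\calK$ for a line bundle $\calK$ on $S$.
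\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{local}; where $h\neq0$ one eliminates $y$.

Over $U$, the scheme $Y$ is a complete intersection of type $(2,6)$ in $\PP(1,1,1,2,3)\times U$. At a point of $Y$ where all the $x_i$ vanish we have $y\neq0$, hence $h=0$, hence $z\neq0$ by \ref{admiss}(i). So $Y$ lies in the union of the nonsingular charts $x_i\neq0$ and $yz\neq0$. Each of these has a unit of degree one, namely $x_i$ or $z/y$, which gives the first two claims in (b). The sequence $x_2,x_3,y$ is regular on $\calR|_U$ and cuts out the vertex of the affine cone. Functions therefore extend across the vertex, which gives $p_*\calO_Y(n)=\calR_n$.

Finally $2+6=1+1+1+2+3$, so by adjunction $\omega_Y$ is trivial locally over $S$. As $p_*\calO_Y=\calO_S$, this proves (c).
\end{proof}

\section{Reconstructing the Relative Log Canonical Algebra}\label{reconstruct}

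Let $(X,\pi,\calL)$ satisfy Assumptions \ref{ass}. By Section \ref{conseq}, the multiplication map $\sigma_2\colon\Sym^2\calE_1\to\calE_2$ is an injection between bundles of rank six. By \ref{ass}(iv), its cokernel needs at most one generator at each point. The cokernel is therefore $\calO_\tau$ for an effective divisor $\tau$, supported at the points with unigonal fibre. We obtain an extension \eqref{ext} with class $\xi$, the algebra $\calA$ of \eqref{Adef}, and a homomorphism $\calA\to\calR(X,\pi,\calL)$.

\begin{prop}\label{recon}
The involution $\iota$ preserves $\calR(X,\pi,\calL)$, the invariant part $\calE_3^+$ of $\calE_3$ is a line bundle, and
\[\calR(X,\pi,\calL)=\calA\oplus(\calA[-3]\otimes\calE_3^+).\]
Multiplication gives a nonzero map $\beta\colon(\calE_3^+)^2\to\calA_6$ satisfying \ref{admiss}\textup{(i)}. The natural map $\phi\colon X\dashrightarrow\bProj_S\calR(X,\pi,\calL)$ is birational.
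\end{prop}

\begin{proof}
Fix $s\in S$. The tensor product \eqref{Adef} commutes with base change. So, in the notation of \ref{ass}(iv), the algebra $\calA\otimes k(s)$ is $\C[x_i]$ in the hyperelliptic case and $\C[x_i,y]/(g_2)$ in the unigonal case. Either way, $\calR(X,\pi,\calL)\otimes k(s)$ is free over it with basis $1,z$.

Pass to stalks at $s$, and lift $x_i$ and $z$ to $\calE_1$ and $\calE_3$. For each $n$, the map
\[\calA_n\oplus\calA_{n-3}\longrightarrow\calE_n,\qquad(a,b)\longmapsto a+bz\]
is a map of finite free modules that is bijective over $k(s)$. By Nakayama's lemma it is bijective. Thus $z^2=2az+b$ with $a\in\calA_3$ and $b\in\calA_6$, where $a$ vanishes at $s$. Replacing $z$ by $z-a$, we get $z^2=f\in\calA_6$, and $f$ reduces to $f_6$ or $g_6$ at $s$. Also $f\neq0$, because the stalk of $\calR(X,\pi,\calL)$ is a domain.

Over the generic point of $S$ we have $\calA=\Sym(\calE_1)$, so $\iota$ acts on $\calA_n$ as $(-1)^n$. The function $z/x_1^3$ does not lie in $\C(\PP_S(\calE_1))$, since $1,z$ are independent over $\calA$, but its square does. It therefore generates the quadratic extension $\C(X)$ and is negated by $\iota$. Hence $\phi$ is birational and $\iota(z)=z$. It follows that $\iota$ preserves the stalk of $\calR(X,\pi,\calL)$ and that $z$ generates the stalk of $\calE_3^+$.

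As $s$ was arbitrary, this gives the decomposition and the map $\beta$. Condition \ref{admiss}(i) is the assumption $g_6(0,0,0,1)\neq0$.
\end{proof}

\begin{defn}
We call $(\calE_1,\tau,\xi,\calE_3^+,\beta)$ the \emph{associated $5$-tuple} of $(X,\pi,\calL)$.
\end{defn}

This is \cite[Definition 4.7]{Th}. Proposition \ref{recon} says that $\calR(X,\pi,\calL)$ is the algebra of the associated $5$-tuple. In particular it is finitely generated, so the relative log canonical model exists.

\section{Generality of the Construction}\label{general}

Each direction of Theorem \ref{introthm} needs one statement about singularities.

\begin{lemma}\label{canlemma}
If $(X,\pi,\calL)$ satisfies Assumptions \ref{ass}, then its relative log canonical model $Y$ has canonical singularities.
\end{lemma}

\begin{proof}
The claim is local on $S$. By Proposition \ref{recon} and Lemma \ref{geom}, we may assume that $S$ is affine, that $\calM$ is trivial, and that $\omega_Y$ is generated by one section $\Omega$. Then $Y=\mathrm{Proj}\,R$, where $R=\bigoplus_{n\geq0} H^0(X,\calO_X(n(K_X+H)))$. We will show that $\Omega$ is a regular form on $X$.

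For homogeneous $g\in R$ of positive degree, let $X_g$ be the set of nonsingular points of $X$ at which $g\neq0$. Then $\phi$ is a morphism on $X^\circ=\bigcup X_g$, and $X_g$ is the preimage of the chart $\{g\neq0\}$ of $Y$. A section over $X_g$ extends after multiplication by a power of $g$ \cite[Lemma II.5.14]{Ha}, so the sections of $\calO_X(n(K_X+H))$ over $X_g$ form the degree $n$ part of $R[g^{-1}]$. Thus
\[\phi_*\calO_{X^\circ}=\calO_Y,\qquad\phi_*\calO_{X^\circ}(K_X+H)=\calO_Y(1).\]
The first equality shows that $Y$ is normal. It also shows that every codimension one point $\nu$ of $Y$ lies in $\phi(X^\circ)$, since otherwise the stalk of $\phi_*\calO_{X^\circ}$ at $\nu$ would be the whole function field. The local ring of a preimage of $\nu$ dominates the valuation ring $\calO_{Y,\nu}$, and so equals it. Hence $\phi\colon X^\circ\to Y$ is an isomorphism over an open set $Y'$ whose complement has codimension at least two.

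By the second equality, $\Omega|_{Y'}$ is a section of the invertible sheaf $\calO_Y(1)$. It extends over $Y$, so by Lemma \ref{geom}(b) it belongs to $R_1=H^0(X,\calO_X(K_X+H))$. Thus the only possible pole of $\Omega$ on $X$ is $H$. But $\rho$ factors through $\phi$ and does not contract $H$ (Section \ref{conseq}). So $\phi$ maps the generic point of $H$ into $Y'$, and there is no pole along $H$.

Since $(X,H)$ is canonical and $H$ is effective and $\Q$-Cartier, $X$ has canonical singularities. So $\Omega$ remains regular on a common resolution $W$ of $X$ and $Y$. Its divisor there is $K_{W/Y}$, which is therefore effective.
\end{proof}

\begin{lemma}\label{baselemma}
Let $\calR$ be the algebra of an admissible $5$-tuple and let $X=\bProj_S\calR$. Let $\mathfrak b\subset\calO_X$ be the ideal locally cut out by $x_1,x_2,x_3$, and let $\mu\colon W\to X$ be a resolution with $\mathfrak b\calO_W=\calO_W(-F)$ for a divisor $F$. Then $K_{W/X}\geq F$.
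\end{lemma}

\begin{proof}
We have $K_{W/X}\geq0$ by \ref{admiss}(ii), so we need only consider a component $E$ of $F$. It maps to a point $P$ at which $x_1=x_2=x_3=h=0$ and $yz\neq0$. Let $t$ be a local parameter on $S$ at the image of $P$, and set $y=1$ in \eqref{local}. The remaining scalings $\pm1$ act freely because $z\neq0$, and the equation $z^2=f$ can be solved for $z$. So the analytic germ of $X$ at $P$ is the hypersurface
\begin{equation}\label{germ}
x_1^2+c_2(t)x_2^2+c_3(t)x_3^2=h(t)
\end{equation}
at the origin of $\C^4$, with $\mathfrak b=(x_1,x_2,x_3)$.

If $t^2$ divided all of $c_2,c_3,h$, then $X$ would be singular along the surface $x_1=t=0$, contradicting normality. We are free to exchange $x_2$ and $x_3$, or to replace $y$ by $y+x_2^2$ in \eqref{local}, which adds $h$ to $c_2$. So we may assume that $t^2\nmid c_2$.

The sheaf $\omega_X$ is generated at $P$ by the Poincar\'e residue of \eqref{germ},
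\[\Omega=\frac{dx_2\wedge dx_3\wedge dt}{x_1}=-\frac{dx_1\wedge dx_3\wedge dt}{c_2x_2}.\]
Let $v$ denote the order of vanishing along $E$, so that $a=v(\mu^*\Omega)$ is the coefficient of $E$ in $K_{W/X}$. A wedge product of forms $dg/g$ has at worst a simple pole along $E$. The two expressions for $\Omega$ therefore give
\begin{align*}
a+1&\geq v(x_2)+v(x_3)+v(t)-v(x_1),\\
a+1&\geq v(x_1)+v(x_3)+v(t)-v(x_2)-v(c_2).
\end{align*}
Adding these, and using $v(c_2)\leq v(t)$ and $v(t)>0$, we find that $a+1>v(x_3)$. Both sides are integers, so $a\geq v(x_3)\geq\min_iv(x_i)$. This minimum is the coefficient of $E$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm}]
The first half follows from Proposition \ref{recon} and Lemma \ref{canlemma}.

For the second half, let $\calR$ be the algebra of an admissible $5$-tuple and let $\pi\colon X=\bProj_S\calR\to S$ be the projection. By Lemma \ref{geom}, $\pi$ is flat, projective and surjective with connected fibres, and $\omega_X\cong\pi^*\calK$. Being normal and connected, $X$ is a variety. Put
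\[\calL=\calO_X(1)\otimes\omega_X^{-1}.\]
Choose a resolution $\mu\colon W\to X$ as in Lemma \ref{baselemma}, which exists by Hironaka's theorem.

A general fibre $X_s$ is a normal double plane $z^2=f_6(x_i)$, so $\omega_{X_s}$ is trivial and $H^1(\calO_{X_s})=0$. It is resolved by the fibre $W_s$, and $K_{W_s/X_s}=K_{W/X}|_{W_s}\geq0$. Hence $X_s$ is a K3 surface with at worst Du Val singularities. The sheaf $\calL_s$ is the pull-back of $\calO_{\PP^2}(1)$, so it is ample, globally generated and of degree two. Thus $(X,\pi,\calL)$ is a threefold fibred by K3 surfaces of degree two satisfying \ref{ass}(iii). Lemma \ref{geom}(b) gives
\[\calR(X,\pi,\calL)=\bigoplus_{n\geq0}\pi_*\calO_X(n)=\calR.\]
So $X$ is its own relative log canonical model, and \ref{ass}(iv) holds by Lemma \ref{geom}(a).

To construct $H$, choose a line bundle $\calN$ on $S$ and a finite-dimensional space of sections generating $\calE_1\otimes\calN$. These are sections of $\calO_X(1)\otimes\pi^*\calN$ with base ideal $\mathfrak b$. On $W$ they define a linear system with fixed part $F$ and base point free moving part. The moving part maps a general fibre onto a plane, so its image has dimension at least two. By Bertini's theorems, a general member $H'$ of such a system on a nonsingular variety is nonsingular and irreducible \cite[Th\'eor\`eme 6.3]{Jo}, and we may take it not to be $\mu$-exceptional. As $F$ is exceptional, the corresponding divisor $H=\mu_*H'$ on $X$ is prime. It is ample on the fibres, so it dominates $S$ and is flat over $S$. Thus \ref{ass}(i) holds with $\calM=(\calN\otimes\calK)^{-1}$.

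Since $\mu^*H=H'+F$, Lemma \ref{baselemma} gives
\[K_W+H'-\mu^*(K_X+H)=K_{W/X}-F\geq0.\]
So the discrepancy of any divisor with respect to $(X,H)$ is at least its discrepancy with respect to $(W,H')$. The pair $(W,H')$ is canonical because $W$ and $H'$ are nonsingular, and $H'$ is not exceptional. This proves \ref{ass}(ii).

Finally, the parts of $\calR$ of degrees one and two are $\calE_1$ and $\calE_2$, with multiplication $\sigma_2$, so we recover $\calE_1$, $\tau$ and $\xi$. In the coordinates \eqref{local}, $\iota$ negates the $x_i$ and fixes $y$ and $z$. The invariant part of $\calR_3$ is therefore the given $\calE_3^+$, and it multiplies by $\beta$. So the associated $5$-tuple is the one we started with.
\end{proof}

\begin{remark}\label{rankone}
The normal form for unigonal fibres used in \cite{Th} requires $g_2$ to have rank at least two, but rank one does occur for admissible $5$-tuples. Over the affine line, take
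\[x_1^2=ty,\qquad z^2=y^3+x_2^6+x_3^6.\]
Condition \ref{admiss}(i) is clear. Away from the vertex of the cone, one of $x_2,x_3,z$ is nonzero and the second equation can be solved for it. So the threefold is locally either nonsingular or the product of an $A_1$ singularity with a line, and \ref{admiss}(ii) holds. The fibre over $t=0$ has $g_2=x_1^2$.
\end{remark}

\end{document}
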